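\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}
\usepackage[text={6in,8in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Calder\'on problem for fractional Schr\"odinger operators]{A short proof of uniqueness in the Calder\'on problem for fractional Schr\"odinger operators on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feizmohammadi, Krupchyk and Uhlmann that local Cauchy data for $(-\Delta_g)^\alpha+V$, $0<\alpha<1$, determine a closed Riemannian manifold and the potential $V$, up to an isometry fixing the observation set. No geometric condition is imposed. There are two ingredients: (i) a comparison principle, which follows from finite speed of propagation and the Weierstrass approximation theorem, and (ii) a few lines of algebra that recover the eigenprojections of $-\Delta_g$ on the observation set. The heat equation, the Laplace transform and complex analysis, on which the earlier proofs rely, are not used.
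\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth connected Riemannian manifold $(M,g)$ of dimension $n\geq2$ that is closed, that is, compact with empty boundary. Take a potential $V\in C^\infty(M;\C)$ and a nonempty open \emph{observation set} $O\subset M$. An observer knows $g$ and $V$ on $O$, and knows nothing about the rest of $M$, not even its topology. Fix $\alpha\in(0,1)$, and define $(-\Delta_g)^\alpha$ by the spectral theorem. The observer measures the Cauchy data set
\[
\mathcal C^O_{M,g,V}=\big\{\big(u|_O,((-\Delta_g)^\alpha u)|_O\big):\ u\in C^\infty(M),\ (-\Delta_g)^\alpha u+Vu=0\text{ on }M\setminus\overline O\big\}.
\]
Feizmohammadi, Krupchyk and Uhlmann \cite{FKU1} studied the following nonlocal counterpart of the anisotropic Calder\'on problem.
\begin{itemize}
\item[{\bf(IP)}] Can $M$, $g$ and $V$ be recovered from $\mathcal C^O_{M,g,V}$?
\end{itemize}
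Our purpose is to give a simple proof that they can.

\begin{theorem}\label{t_main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth closed connected Riemannian manifolds of dimension $n\geq2$ with a common nonempty open subset $O$. Let $\alpha\in(0,1)$ and $V_j\in C^\infty(M_j;\C)$. Suppose that $g_1=g_2$ and $V_1=V_2$ on $O$, and that
\[
\mathcal C^O_{M_1,g_1,V_1}=\mathcal C^O_{M_2,g_2,V_2}.
\]
Then there is a smooth diffeomorphism $\Phi:M_1\to M_2$ such that $\Phi|_O=\mathrm{Id}$, $g_1=\Phi^\star g_2$ and $V_1=V_2\circ\Phi$.
\end{theorem}

\begin{remark}
This contains the main result of \cite{FKU1}, Theorem 1.2 there. That result also assumes that $O$ is connected, that $V_j|_O=0$, that $M_j\setminus O$ is nontrapping, and that all the points of $M_j$ farthest from some $p\in O$ lie in $O$. The same authors removed these assumptions in \cite{FKU2}, where they also recover $g|_O$ by an additional symbol computation. Thus Theorem~\ref{t_main} is known, and our contribution is its proof. We compare the three proofs in Section~\ref{sec_lit}.
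\end{remark}

To describe the ingredients, write $A_j=-\Delta_{g_j}$. For $\lambda\geq0$, let $\pi^{(j)}_\lambda$ be the orthogonal projection of $L^2(M_j)$ onto $\ker(A_j-\lambda)$. It is zero unless $\lambda$ is an eigenvalue of $A_j$.

\subsection{Comparison principle for nonlocal equations}

The first ingredient says that Cauchy data can be separated into frequencies. It involves no potential.

\begin{theorem}\label{t_comp}
Let $(M_j,g_j)$, $O$ and $\alpha$ be as in Theorem~\ref{t_main}, with $g_1=g_2$ on $O$. If $u_j\in C^\infty(M_j)$ satisfy $u_1=u_2$ and $A_1^\alpha u_1=A_2^\alpha u_2$ on $O$, then
\[
\pi^{(1)}_\lambda u_1=\pi^{(2)}_\lambda u_2\quad\text{on }O,\quad\text{for every }\lambda\geq0.
\]
\end{theorem}

This is equivalent to the comparison principle for heat evolutions in \cite[Proposition 2.3]{FKU2}. We prove it using waves alone. The difference of the two waves vanishes for small times, which leads to a moment problem on a compact interval.

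\subsection{Recovery of the spectral projections}

The main step is the following.

\begin{theorem}\label{t_proj}
Under the hypotheses of Theorem~\ref{t_main},
\begin{equation}\label{eq_proj}
\pi^{(1)}_\lambda h=\pi^{(2)}_\lambda h\quad\text{on }O,\quad\text{for all }\lambda\geq0\text{ and }h\in C_0^\infty(O).
\end{equation}
\end{theorem}

The idea is to use the eigenfunction $\pi^{(j)}_\lambda h$ as a source in the fractional Schr\"odinger equation. The local operator $A_j-\lambda$ annihilates this source. It therefore produces a pair of functions to which Theorem~\ref{t_comp} applies, and it loses only the frequency $\lambda$. That frequency is not needed, because $A_j^\alpha-\lambda^\alpha$ annihilates it too.

The identity \eqref{eq_proj} is the equality of the \emph{normalized} spectral data on $O$. These data are known to determine the manifold.

\begin{theorem}\label{t_Gelfand}
Let $(M_j,g_j)$ and $O$ be as in Theorem~\ref{t_main}, with $g_1=g_2$ on $O$. If \eqref{eq_proj} holds, then there is a smooth diffeomorphism $\Phi:M_1\to M_2$ with $\Phi|_O=\mathrm{Id}$ and $g_1=\Phi^\star g_2$.
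\end{theorem}

This is the solution of Gel'fand's problem by the boundary control method \cite{BK,KKL}; see \cite[Corollary 2]{HLOS} and \cite[Theorem 3.5 and Remark 3.6]{FGKRSU}. Both \cite{FKU1} and \cite{FKU2} quote a form of it. We include a one-page proof, which also gives the property $\Phi|_O=\mathrm{Id}$ directly.

\subsection{Previous literature}\label{sec_lit}

Ghosh, Salo and Uhlmann \cite{GSU} introduced the fractional Calder\'on problem, and recovered a potential for the Euclidean metric. Known variable metrics were treated in \cite{GLX}, and a single measurement in \cite{GRSU}. For $V=0$, problem (IP) was solved in \cite{Fei} under a Gevrey condition and in \cite{FGKU} in general.

The proof in \cite{FKU1} first obtains eigenfunctions on $O$ without their normalization. It does so through an entanglement principle, which rests on an interpolation theorem for holomorphic functions. It then restores the normalization by means of an observability estimate for waves and the condition on farthest points. None of these tools is needed here.

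The closest work is \cite{FKU2}, and the overall plan below is the one introduced there: make the operators invertible by a perturbation supported in $O$, and then apply a comparison principle twice, with a transposition in between. The simplifications are as follows.
\begin{itemize}
\item[(a)] In \cite{FKU2} the comparison principle is Laplace transformed and applied to resolvents. Its second application is followed by an ordinary differential equation in time and the semigroup formula for $A_j^\alpha$, and uniqueness of the Laplace transform then gives the heat kernel. With an eigenfunction as the source, all of this is replaced by a division by $\mu-\lambda$, where $\mu$ runs over the other eigenvalues.
\item[(b)] The comparison principle of \cite{FKU2} passes from waves to heat by a Gaussian transform, proves exponential bounds at small times, and solves a moment problem on a half-line by holomorphic continuation of a Fourier transform. We need only the Weierstrass theorem. Unique continuation for $A_j^\alpha$, which \cite{FKU2} takes from \cite{FKU1}, follows as a special case.
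\item[(c)] In \cite{FKU2} the kernel is removed by minimizing its dimension over potentials, together with a compactness argument. We add an explicit operator of finite rank.
\end{itemize}

Several other ideas are borrowed. Moment arguments for fractional powers go back to Riesz \cite{Riesz}. Generating the moments by applying powers of the Laplacian comes from \cite{GU,FGKU}. Masuda \cite{Masuda} used the wave equation to prove unique continuation for square roots of elliptic operators. The device of annihilating an eigenfunction by $A_j-\lambda$ appears, for a different purpose, in \cite[Section 3]{FKU1}, and so do the test functions dual to the kernel. The algebra generated by distance functions, used for Theorem~\ref{t_Gelfand}, is an interior version of Belishev's eikonal algebra; see \cite{BD}. The final recovery of $V$ from one solution is as in \cite{GRSU} and \cite[Section 6]{FKU1}.

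\subsection{Organization of the paper}

Section~\ref{sec_pre} states the classical results we use and fixes notation. Theorems~\ref{t_comp}, \ref{t_proj} and \ref{t_Gelfand} are proved in Sections~\ref{sec_comp}, \ref{sec_red} and \ref{sec_Gelfand}, respectively. In Section~\ref{sec_proof} we recover the potential.

\section{Preliminaries}\label{sec_pre}

Let $(M,g)$ be closed and connected, let $A=-\Delta_g$, and let $\pi_\lambda$ be its eigenprojections. Sums over $\lambda$ run over the distinct eigenvalues. Recall that $H^s(M)$ is the domain of $(1+A)^{s/2}$ for $s\geq0$, and that $C^\infty(M)=\bigcap_sH^s(M)$. The operators $\pi_\lambda$, $A^\alpha$ and $\cos(t\sqrt A)$ preserve $C^\infty(M)$. Since $A$ has a real orthonormal eigenbasis, they are symmetric for the \emph{bilinear} form
\[
\langle u,v\rangle=\int_Muv\,dV_g.
\]
So is multiplication by a complex potential.

We use three classical results, the last one only for Theorem~\ref{t_Gelfand}. In them, $U\subset M$ is nonempty and open.
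\begin{itemize}
\item[{\bf(E)}] \emph{Elliptic unique continuation} \cite{Ar}. If $Au=\lambda u$ on $M$ and $u|_U=0$, then $u=0$.
\item[{\bf(F)}] \emph{Finite speed of propagation} (see \cite{KKL}). For $u\in L^2(M)$, the support of $\cos(t\sqrt A)u$ lies within distance $|t|$ of $\supp u$.
\item[{\bf(T)}] \emph{Tataru's theorem} \cite{Tataru} (see also \cite{KKL,HLOS}). If $w\in C^\infty(\R\times M)$ solves $(\partial_t^2+A)w=0$ and vanishes on $(-r,r)\times U$, then $w(0,x)=0$ whenever $\dist(x,U)<r$.
\end{itemize}

\begin{lemma}\label{l_Fred}
Let $L$ be a linear operator that is bounded on $H^s(M)$ for every $s\geq0$. Then $A^\alpha+L:C^\infty(M)\to C^\infty(M)$ has a finite dimensional kernel, and it is bijective if it is injective.
\end{lemma}

\begin{proof}
The map $A^\alpha+1:H^{s+2\alpha}\to H^s$ is an isomorphism, and $L-1:H^{2\alpha}\to L^2$ is compact. So $A^\alpha+L:H^{2\alpha}\to L^2$ is Fredholm of index zero. If $F=(A^\alpha+L)u$ is smooth, then iterating $u=(A^\alpha+1)^{-1}(F+u-Lu)$ shows that $u$ is smooth.
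\end{proof}

We now return to two manifolds with $g_1=g_2=:g$ on $O$, and treat them together. A function on the disjoint union $\mathcal M=M_1\sqcup M_2$ is a pair $u=(u_1,u_2)$. From here on, $A$, $\pi_\lambda$ and $V$ act on pairs componentwise, and sums over $\lambda$ run over the union of the two spectra. A function $f\in C_0^\infty(O)$ is extended by zero to each $M_j$ and identified with the pair $(f,f)$. Put
\[
Ju=u_1|_O-u_2|_O,\qquad [u,v]=\langle u_1,v_1\rangle-\langle u_2,v_2\rangle.
\]
An operator that is symmetric on each component is symmetric for $[\cdot,\cdot]$. Because the metrics agree on $O$, for $u\in C^\infty(\mathcal M)$ we have
\begin{gather}
JAu=-\Delta_gJu,\label{eq_local}\\
Ju=0\iff [u,f]=0\ \text{ for all }f\in C_0^\infty(O).\label{eq_dual}
\end{gather}

\section{Comparison principle for nonlocal equations}\label{sec_comp}

\begin{proof}[Proof of Theorem~\ref{t_comp}]
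We are given $Ju=JA^\alpha u=0$. Fix $f\in C_0^\infty(O)$ and put $c_\lambda=[\pi_\lambda u,f]$. By \eqref{eq_dual}, it suffices to show that every $c_\lambda$ is zero. The Cauchy--Schwarz inequality gives $\sum_\lambda\lambda^m|c_\lambda|\leq\|A^mu\|_{L^2}\|f\|_{L^2}$ for every integer $m\geq0$. Hence
\[
W(t)=\sum_\lambda c_\lambda\cos(t\sqrt\lambda)=[u,\cos(t\sqrt A)f]
\]
is smooth, and each of its derivatives is bounded.

By (F), there is $\delta>0$ such that $\cos(t\sqrt{A_1})f$ is supported in a fixed compact subset of $O$ for $|t|\leq\delta$. For these times it also solves the wave equation on $M_2$, so it equals $\cos(t\sqrt{A_2})f$ by uniqueness for the Cauchy problem. Since $Ju=0$, it follows that
\begin{equation}\label{eq_gap}
W(t)=0\quad\text{for }|t|\leq\delta.
\end{equation}
Since $JA^\alpha u=0$, \eqref{eq_local} gives $JA^{m+\alpha}u=0$, and therefore
\begin{equation}\label{eq_sum}
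\sum_\lambda\lambda^{m+\alpha}c_\lambda=0,\qquad m=0,1,2,\dots.
\end{equation}

By scaling, there is a constant $\kappa\in(0,\infty)$ such that
\[
\int_0^\infty\frac{1-\cos(t\sqrt\lambda)}{t^{1+2\alpha}}\,dt=\kappa\lambda^\alpha,\qquad\lambda\geq0.
\]
Multiply by $(-\lambda)^mc_\lambda$ and sum over $\lambda$. Fubini's theorem applies because the integrand is nonnegative and $\sum\lambda^{m+\alpha}|c_\lambda|<\infty$. By \eqref{eq_sum} and \eqref{eq_gap},
\[
0=\int_0^\infty\frac{W^{(2m)}(0)-W^{(2m)}(t)}{t^{1+2\alpha}}\,dt=-\int_\delta^\infty\frac{W^{(2m)}(t)}{t^{1+2\alpha}}\,dt.
\]
Integrate by parts $2m$ times. The boundary terms vanish at $\delta$ by \eqref{eq_gap}, and at infinity because the derivatives of $W$ are bounded. We obtain
\[
\int_\delta^\infty t^{-2m}\,\frac{W(t)}{t^{1+2\alpha}}\,dt=0,\qquad m=0,1,2,\dots.
\]
The function $W(t)t^{-1-2\alpha}$ is integrable on $[\delta,\infty)$. By the Weierstrass theorem, polynomials in $t^{-2}$ are uniformly dense in the continuous functions on the compact interval $[\delta,\infty]$. Hence $W=0$ on $[0,\infty)$. Finally, as $\tau\to\infty$, the mean of $W(t)\cos(t\sqrt\lambda)$ over $[0,\tau]$ tends to $c_\lambda/2$ if $\lambda>0$, and to $c_0$ if $\lambda=0$. So every $c_\lambda$ is zero.
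\end{proof}

\begin{corollary}\label{c_ucp}
If $u\in C^\infty(M_j)$ and $u=A_j^\alpha u=0$ on a nonempty open set $U\subset M_j$, then $u=0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t_comp} to two copies of $M_j$, the set $U$ and the pair $(u,0)$. Each $\pi_\lambda^{(j)}u$ vanishes on $U$, and hence everywhere by (E).
\end{proof}

\section{Reduction to an inverse spectral problem}\label{sec_red}

In this section we assume the hypotheses of Theorem~\ref{t_main}. The operators $P_j=A_j^\alpha+V_j$ need not be invertible, so we first modify them inside $O$.

\begin{lemma}\label{l_Q}
There are $N\geq0$ and $\theta_1,\dots,\theta_N\in C_0^\infty(O)$ with the following property. Let $R=\sum_k\langle\,\cdot\,,\theta_k\rangle\theta_k$ act on each component, and put $Q=A^\alpha+V+R$. Then $Q$ is a bijection of $C^\infty(\mathcal M)$, and
\begin{equation}\label{eq_data}
JQ^{-1}f=JA^\alpha Q^{-1}f=0\quad\text{for all }f\in C_0^\infty(O).
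\end{equation}
\end{lemma}

For any choice of the $\theta_k$, the operator $Q$ is symmetric for $[\cdot,\cdot]$. Moreover $V_1=V_2$ on $O$, and $Ru_j$ depends only on $u_j|_O$. Consequently,
\begin{equation}\label{eq_JQ}
Ju=0\quad\Longrightarrow\quad JQu=JA^\alpha u.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l_Q}]
The equality of the Cauchy data sets has the following consequence, which also holds with the indices exchanged.
\begin{itemize}
\item[$(*)$] If $u_1\in C^\infty(M_1)$ and $P_1u_1=F\in C_0^\infty(O)$, then there is $u_2\in C^\infty(M_2)$ with $u_2|_O=u_1|_O$ and $P_2u_2=F$.
\end{itemize}
Indeed, the solution $u_2$ with the same Cauchy data as $u_1$ satisfies $P_2u_2=F$ on $O$ and on $M_2\setminus\overline O$, and hence everywhere by continuity.

By $(*)$, the finite dimensional spaces $\ker P_1$ and $\ker P_2$ have the same restrictions to $O$. By Corollary~\ref{c_ucp}, restriction to $O$ is injective on each of them. So they have bases $\zeta_1^{(j)},\dots,\zeta_N^{(j)}$ whose restrictions to $O$ are linearly independent and do not depend on $j$. Choose $\theta_k\in C_0^\infty(O)$ with $\langle\zeta_l^{(j)},\theta_k\rangle=\delta_{kl}$.

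Suppose that $(P_j+R)u_j=0$. Pairing with $\zeta_l^{(j)}$ gives $\langle u_j,\theta_l\rangle=0$ for every $l$. Then $Ru_j=0$, so $u_j\in\ker P_j$, and its coordinates $\langle u_j,\theta_l\rangle$ all vanish. Thus $u_j=0$, and $Q$ is bijective by Lemma~\ref{l_Fred}.

Given $f\in C_0^\infty(O)$, let $u_1=(P_1+R)^{-1}f$, and let $u_2$ be given by $(*)$ with $F=f-Ru_1$. The pair $u=(u_1,u_2)$ satisfies $Ju=0$. Hence $Ru_2=Ru_1$ and $Qu=f$. By \eqref{eq_JQ}, $JA^\alpha u=Jf=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_proj}]
Fix $\lambda\geq0$ and $h\in C_0^\infty(O)$, and put
\[
\phi=\pi_\lambda h,\qquad w=Q^{-1}\phi.
\]
We must show that $J\phi=0$. For every $f\in C_0^\infty(O)$, Theorem~\ref{t_comp} and \eqref{eq_data} give $J\pi_\lambda Q^{-1}f=0$. By symmetry,
\[
[w,f]=[h,\pi_\lambda Q^{-1}f]=0.
\]
So $Jw=0$, and \eqref{eq_JQ} gives $JA^\alpha w=J\phi$. By \eqref{eq_local}, the pair $v=(A-\lambda)w$ therefore satisfies
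\[
Jv=0,\qquad JA^\alpha v=J(A-\lambda)\phi=0.
\]
Theorem~\ref{t_comp} now gives $(\mu-\lambda)J\pi_\mu w=J\pi_\mu v=0$ for every $\mu$. Hence, with convergence in $L^2(O)$,
\[
J\phi=J(A^\alpha-\lambda^\alpha)w=\sum_{\mu\neq\lambda}(\mu^\alpha-\lambda^\alpha)J\pi_\mu w=0.\qedhere
\]
\end{proof}

\section{Gel'fand inverse spectral problem}\label{sec_Gelfand}

This section is independent of the previous two. A reader who accepts Theorem~\ref{t_Gelfand} from the literature may skip it.

\begin{proof}[Proof of Theorem~\ref{t_Gelfand}]
\emph{Step 1: a unitary map.} For $f,h\in C_0^\infty(O)$, the inner product
\[
(\pi_\lambda^{(j)}f,\pi_\mu^{(j)}h)_{L^2(M_j)}=\delta_{\lambda\mu}(\pi_\lambda^{(j)}f,h)_{L^2(O)}
\]
does not depend on $j$, by \eqref{eq_proj}. The functions $\pi_\lambda^{(j)}f$ span $\ker(A_j-\lambda)$, since an element orthogonal to all of them vanishes on $O$ and so is zero by (E). Therefore $T\pi_\lambda^{(1)}f=\pi_\lambda^{(2)}f$ defines a unitary map $T:L^2(M_1)\to L^2(M_2)$. It satisfies
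\begin{equation}\label{eq_T}
TA_1=A_2T,\qquad (Tu)|_O=u|_O\quad\text{for all }u\in L^2(M_1).
\end{equation}
The second identity holds for eigenfunctions by \eqref{eq_proj}, and then for all $u$ by density. It follows from \eqref{eq_T} that $T$ maps $C^\infty(M_1)$ onto $C^\infty(M_2)$, and that $T1=1$.

\emph{Step 2: distance functions.} Fix $y\in O$, and put $d_{j,y}=\dist_{g_j}(y,\cdot)$. Given $s>0$, take $\varepsilon\in(0,s)$ so small that the ball $U$ of radius $\varepsilon$ about $y$ lies in $O$ and is the same in both manifolds. For $u\in L^2(M_j)$,
\[
u=0\text{ on }\{d_{j,y}<s\}\iff \cos(t\sqrt{A_j})u=0\text{ on }U\text{ for all }|t|<s-\varepsilon.
\]
The forward implication is (F). For the converse, mollify $\cos(t\sqrt{A_j})u$ in $t$. This gives smooth solutions of the wave equation, to which (T) applies, and their values at $t=0$ converge to $u$ in $L^2$.

By \eqref{eq_T}, the condition on the right holds for $u\in L^2(M_1)$ if and only if it holds for $Tu$. Hence so does the condition on the left. Being unitary, $T$ then intertwines the corresponding orthogonal projections:
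\[
T\,1_{\{d_{1,y}\geq s\}}=1_{\{d_{2,y}\geq s\}}\,T,
\]
where functions act by multiplication. Integrating over $s>0$ gives
\begin{equation}\label{eq_dist}
T\,d_{1,y}=d_{2,y}\,T,\qquad y\in O.
\end{equation}

\emph{Step 3: the isometry.} The functions $d_{j,y}$, $y\in O$, separate the points of $M_j$. Indeed, suppose that they all agree at $x$ and $x'$. Take a minimizing geodesic $\gamma$ from a point $y\in O\setminus\{x\}$ to $x$, and an interior point $y'$ of $\gamma$ that lies in $O$. Follow $\gamma$ from $y$ to $y'$, and then a minimizing geodesic from $y'$ to $x'$. This path has length $d_{j,y}(x)=d_{j,y}(x')$, so it is an unbroken geodesic. It starts along $\gamma$ and has the same length, so $x'=x$.

By the Stone--Weierstrass theorem, these functions and the constants generate a dense subalgebra of $C(M_j)$. The norm of a multiplication operator is the supremum norm. So \eqref{eq_dist} shows that $a\mapsto T^{-1}aT$ is an algebra isomorphism of $C(M_2)$ onto $C(M_1)$. Since the characters of $C(M_j)$ are the point evaluations, it has the form $a\mapsto a\circ\Phi$ for a homeomorphism $\Phi:M_1\to M_2$. Applying the operator $T^{-1}aT$ to the function $1$ gives
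\[
T^{-1}a=a\circ\Phi,\qquad a\in C(M_2).
\]
Both $T$ and $T^{-1}$ preserve smoothness, so $\Phi$ is a smooth diffeomorphism. By \eqref{eq_T}, for every $a\in C^\infty(M_2)$ we have $A_1(a\circ\Phi)=(A_2a)\circ\Phi$, and $a\circ\Phi=a$ on $O$. Comparing the second order terms in the first identity gives $g_1=\Phi^\star g_2$. The second identity gives $\Phi|_O=\mathrm{Id}$.
\end{proof}

\section{Proof of Theorem~\ref{t_main}}\label{sec_proof}

Theorems~\ref{t_proj} and \ref{t_Gelfand} give an isometry $\Phi:M_1\to M_2$ with $\Phi|_O=\mathrm{Id}$. Composition with $\Phi$ is unitary and intertwines the Laplacians, so it also intertwines their fractional powers. It remains to show that the open set
\[
U=\{x\in M_1:V_1(x)\neq V_2(\Phi(x))\}
\]
is empty. Note that $U$ is disjoint from $O$.

Take a nonzero $f\in C_0^\infty(O)$, and let $(u_1,u_2)=Q^{-1}f$. By \eqref{eq_data}, the function $u_1-u_2\circ\Phi$ and its image under $A_1^\alpha$ vanish on $O$. So $u_2\circ\Phi=u_1$ by Corollary~\ref{c_ucp}. The two components of the equation $Q(u_1,u_2)=f$ now read
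\[
A_1^\alpha u_1+V_1u_1=f-Ru_1=A_1^\alpha u_1+(V_2\circ\Phi)u_1\quad\text{on }M_1.
\]
Hence $u_1=0$ on $U$. Since $f-Ru_1$ is supported in $O$, we also have $A_1^\alpha u_1=0$ on $U$. If $U$ were nonempty, Corollary~\ref{c_ucp} would give $u_1=0$, and then $f=0$, a contradiction. Therefore $V_1=V_2\circ\Phi$. \qed

\end{document}
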